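\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}

\title{Exceptions to the Uniform Littlewood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\xi,\zeta\in\R$ let $\Theta(\xi,\zeta)$ be the upper limit of $Q\min_{1\le q\le Q}\|q\xi\|\|q\zeta\|$ as $Q\to\infty$. The uniform Littlewood conjecture asserted that $\Theta$ vanishes identically. It was disproved by Schleischitz, and Shulga showed that the set of exceptions has positive Hausdorff dimension. We prove that its dimension is two. In fact, for every irrational $\xi$ the set of $\zeta$ with $\Theta(\xi,\zeta)>0$ is absolute winning. The set of exceptions is also hyperplane absolute winning in the plane, and absolute winning on every analytic graph which is not a line. However, for each $c>0$ the set on which $\Theta\ge c$ has dimension less than two, and we bound its codimension above and below by powers of $c$.
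\end{abstract}

\maketitle

\section{Introduction}

Let $\|t\|$ denote the distance from $t\in\R$ to the nearest integer. By Dirichlet's theorem, for any $\xi,\zeta\in\R$ and $Q\in\N$ there is an integer $1\le q\le Q$ with $\|q\xi\|\|q\zeta\|\le 1/Q$. Littlewood's conjecture says that the numerator $1$ may be replaced by any positive constant for infinitely many $Q$. It remains open, but Einsiedler, Katok and Lindenstrauss have shown that the set of exceptions has Hausdorff dimension zero \cite{EKL}. How large is the set of exceptions if we demand the improvement for all large $Q$?

The uniform problem was introduced by Bandi, Fregoli and Kleinbock \cite{BFK}. It concerns the quantity
\[
\Theta(\xi,\zeta):=\limsup_{Q\to\infty}\ Q\min_{1\le q\le Q}\|q\xi\|\,\|q\zeta\|.
\]
They proved that $\Theta=0$ almost everywhere, and the assertion that $\Theta=0$ everywhere became known as the uniform Littlewood conjecture. Schleischitz \cite{Sc} disproved it, with the help of the work of Bourgain and Kontorovich on Zaremba's conjecture, and suggested that the exceptions should have full dimension (see also Moshchevitin \cite{Mo}). Shulga \cite{Sh} then proved that their dimension is positive. As far as we know its value has remained open. We show that it is two, so there is no uniform analogue of the theorem of \cite{EKL} in even the weakest sense. Moreover, every irrational $\xi$ has a set of exceptional partners $\zeta$ of dimension one.

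The exceptions are the points which hit infinitely many of a sequence of targets, and our construction of them resembles one in Reeve's work on shrinking targets for countable Markov maps \cite{R}. There a target which contains no large cylinder is filled with many small ones, and mass is shared between them according to length. This has to be done only along a sequence of scales, which may be adapted to the centre of the target. That freedom allows Reeve to pass from centres with bounded digits to all points of the repeller. We shall fill our targets with intervals of length about $Q^{-2}$, at scales $Q$ adapted to the continued fraction of $\xi$. The total length of the filling is no longer bounded below, but it decays only like a small power of $Q$. The main task is to show that such a filling exists.

\section{Statement of results}

We begin with the sets to be studied.

\begin{defn}[Targets]
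Given $Q\in\N$ and $c>0$ we let
\[
E(Q,c):=\left\{(\xi,\zeta)\in\R^2:\ \|q\xi\|\,\|q\zeta\|\ge c/Q\text{ for all }1\le q\le Q\right\}.
\]
We also let $\U:=\{\Theta>0\}$ and $\U(c):=\{\Theta\ge c\}$. The vertical fibres of these sets above a point $\xi$ are denoted by $E_\xi(Q,c)$, $\U_\xi$ and $\U_\xi(c)$.
\end{defn}

A point which lies in $E(Q,c)$ for infinitely many $Q$ belongs to $\U(c)$. Some points are excluded for an obvious reason.

\begin{example}\label{lines}
The set $\U$ misses every rational line. This is clear when $\xi$ is rational. Otherwise suppose that $A\xi+B\zeta+C=0$ with $A,B,C\in\Z$ and $B\ge1$. Dirichlet's theorem gives $1\le n\le Q/B$ with $\|n\xi\|\le B/Q$. For $q=Bn$ both $\|q\xi\|$ and $\|q\zeta\|$ are $O(1/Q)$, so $\Theta(\xi,\zeta)=0$.
\end{example}

The following two results describe the background. Neither is used in our proofs.

\begin{theorem}[Bandi, Fregoli, Kleinbock]\label{null}
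The set $\U$ has Lebesgue measure zero.
\end{theorem}

\begin{theorem}[Schleischitz, Shulga]
The set $\U$ is non-empty \cite{Sc}, and indeed $\dimH\U>0$ \cite{Sh}.
\end{theorem}

Our main theorem determines the dimension of $\U$ and of all its fibres.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ such that for all $0<c\le c_0$ and every irrational $\xi$,
\[
1-c^{1/80}\le\dimH\U_\xi(c)\le1-c^{10},\qquad 2-c^{1/80}\le\dimH\U(c)\le2-c^{10}.
\]
In particular $\dimH\U=2$, and $\dimH\U_\xi=1$ for every irrational $\xi$.
\end{theorem}

The upper bounds also give a new proof of Theorem \ref{null}. The lower bounds have a more robust counterpart, which is expressed in terms of a game.

\begin{defn}[Winning sets]\label{game}
Let $S\subseteq\R^n$, $0<\beta<1$ and $\eta>0$. Bob chooses closed balls $\Ball_0\supseteq\Ball_1\supseteq\cdots$ one at a time, with radii satisfying $t_{i+1}\ge\beta t_i$. After seeing $\Ball_i$, Alice deletes a countable family of sets, each the closed $r$-neighbourhood of an affine hyperplane, where the numbers $r$ satisfy $\sum r^\eta\le(\beta t_i)^\eta$. Alice wins unless the balls shrink to a point which lies neither in $S$ nor in a deleted set. We call $S$ winning if Alice has a winning strategy for every $\beta$ and $\eta$.
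\end{defn}

By \cite[Theorem C.8]{FSU} these are precisely the hyperplane absolute winning sets of \cite{BFKRW}. For $n=1$ they are the absolute winning sets of McMullen \cite{Mc}. Winning sets have full Hausdorff dimension, and the class is closed under countable intersections and $C^1$ diffeomorphisms \cite{BFKRW}. It contains the complement of any countable set, and the set of badly approximable numbers \cite{Mc}.

\begin{theorem}\label{fibres}
For every irrational $\xi$ the set $\U_\xi$ is winning in $\R$.
\end{theorem}

\begin{theorem}\label{plane}
The set $\U$ is winning in $\R^2$.
\end{theorem}

Intersecting winning sets gives, for instance, the following.

\begin{corollary}
Let $\xi_1,\xi_2,\ldots$ be any irrational numbers. The set of badly approximable $\zeta$ with $\Theta(\xi_i,\zeta)>0$ for all $i$ has Hausdorff dimension one.
\end{corollary}

By Example \ref{lines}, the property in Theorem \ref{plane} is not inherited by every curve. Nevertheless it is inherited by curves such as the parabola.

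\begin{theorem}\label{curves}
Let $f$ be a real analytic function on an open interval $U$ which is not affine. Then $\{t\in U:(t,f(t))\in\U\}\cup(\R\setminus U)$ is winning in $\R$.
\end{theorem}

The proofs draw on the theory of badly approximable points. The interplay between rational points and rational lines is central to the work of Badziahin, Pollington and Velani \cite{BPV}, Badziahin \cite{Ba} and An \cite{An}. Cantor sets with delayed removals were developed by Badziahin and Velani \cite{BV}, and the potential function by which we control them comes from \cite{FSU,BFS}. The new ingredients are the systems of obstacles in Lemmas \ref{fibre lemma} and \ref{plane lemma}, and the porosity estimate of Lemma \ref{porous}.

Section \ref{vectors} contains two elementary lemmas. In Section \ref{upper} we obtain the upper bounds in Theorem \ref{main}. In Section \ref{lower} we introduce a filling condition which yields the lower bounds as well as Theorems \ref{fibres} and \ref{plane}. Theorem \ref{curves} is proved in Section \ref{curve section}, and Section \ref{remarks} contains some remarks.

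\section{Rational points and rational lines}\label{vectors}

Throughout, $v=(p_1,p_2,q)$ and $w=(A,B,C)$ denote integer vectors. We think of $v$ as a rational point and of $w$ as a rational line. At a given point $(\xi,\zeta)$ we associate to them the numbers
\[
x:=q\xi-p_1,\qquad y:=q\zeta-p_2,\qquad F:=A\xi+B\zeta+C.
\]
The numbers associated to $v'$ and $w'$ carry primes. For $t\ge0$ we let $\langle t\rangle$ be the least of $1,2,4,\ldots$ which is at least $t$. Constants implied by $\ll$ are absolute unless a subscript indicates otherwise.

\begin{lemma}\label{cross}
If $w=v\times v'$ then
\[
A=qy'-q'y,\qquad B=q'x-qx',\qquad F=xy'-x'y.
\]
If $v=w\times w'$ then
\[
q=AB'-A'B,\qquad x=B'F-BF',\qquad y=AF'-A'F.
\]
\end{lemma}
\begin{proof}
Expand the cross products, substituting $p_1=q\xi-x$ and $p_2=q\zeta-y$ in the first case and $C=F-A\xi-B\zeta$ in the second.
\end{proof}

The next lemma says that a point close to two rational lines lies outside the target.

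\begin{lemma}\label{two lines}
Let $c>0$ be sufficiently small, let $A_0,B_0\ge1$ satisfy $h:=Q/(A_0B_0)\ge2$, and put $L:=(h/c)^{1/12}$. Suppose that $w,w'$ are linearly independent and that
\[
|A|,|A'|\le A_0,\qquad |B|,|B'|\le B_0,\qquad |F|,|F'|\le4cLh^{1/4}/Q.
\]
Then there is a vector $v$ with $1\le q\le2Q/h\le Q$, $\max\{|x|,|y|\}<1$ and $|xy|<c/Q$, for which
\begin{equation}\label{xy}
|x|\le8cLh^{1/4}B_0/Q,\qquad |y|\le8cLh^{1/4}A_0/Q.
\end{equation}
\end{lemma}
\begin{proof}
Take $v=\pm w\times w'\ne0$ with $q\ge0$. Lemma \ref{cross} gives $q\le2A_0B_0$ and (\ref{xy}). Since $A_0,B_0\le Q/h$ we have
\[
|x|,|y|\le8cLh^{-3/4}\le8L^{-8},\qquad |xy|\le64c^2L^2h^{-1/2}/Q\le64L^{-4}c/Q.
\]
As $L\ge c^{-1/12}$ is large, $|x|,|y|<1$ and $|xy|<c/Q$. If $q=0$ then $x$ and $y$ are integers, so $v=0$, which is not the case.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{main}}\label{upper}

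In this section $0<c\le1/10$, $K:=100c^{-4}$, and $Q$ is large in terms of $c$. We first show that the fibres of the target are porous over a long range of scales.

\begin{lemma}\label{porous}
Suppose that $\zeta\in E_\xi(Q,c)$ and that
\begin{equation}\label{generic}
\|B\zeta\|>Q^{-3/4}\quad\text{for all integers }1\le B\le Q^{1/2}.
\end{equation}
Then for every $\ell\in[Q^{-3/2},Q^{-5/4}]$ there is an open interval of radius $c\ell/K$, with centre within $K\ell$ of $\zeta$, which misses $E_\xi(Q,c)$.
\end{lemma}
\begin{proof}
Put $e:=1/(Q^2\ell)\in[Q^{-3/4},Q^{-1/2}]$. As $v$ ranges over $\Z^3$ the points
\[
(X,Y,Z):=(x/e,\ Qey,\ q/Q)
\]
form a lattice of covolume one. Since $\zeta\in E_\xi(Q,c)$,
\begin{equation}\label{avoid}
0<|Z|\le1\ \Longrightarrow\ |XY|\ge c.
\end{equation}
If $Z=0$ then each of $X$ and $Y$ is either zero or at least $Q^{1/4}$ in modulus. A vector with $0<|Z|\le1$ excludes from $E_\xi(Q,c)$ the open interval with centre $p_2/q$ and radius $c\ell/|XZ|$, and $|\zeta-p_2/q|=\ell|Y/Z|$. So it suffices to find a lattice point with
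\begin{equation}\label{want}
0<|Z|\le1,\qquad |Y|\le K|Z|,\qquad |XZ|\le K.
\end{equation}

Minkowski's theorem gives non-zero $v,v'$ with
\[
|X|,|Y|,|Z|\le1,\qquad |X'|\le2/c,\quad |Y'|\le c/2,\quad |Z'|\le1.
\]
As $Q$ is large, $Z,Z'\ne0$. By (\ref{avoid}), $|Y|\ge c$ and $|X'|\ge2$, so $D:=XY'-X'Y$ satisfies $c\le|D|\le3/c$. If $|Z|\ge1/K$ or $|Z'|\ge1/K$ then $v$ or $v'$ satisfies (\ref{want}). We may therefore assume that $|Z|,|Z'|<1/K$. On the plane spanned by the two points the third coordinate equals $\sigma$ times the first plus $\tau$ times the second, where
\[
|\sigma|=\frac{|ZY'-Z'Y|}{|D|}\le\frac{c^3}{50},\qquad |\tau|=\frac{|XZ'-X'Z|}{|D|}\le\frac c2.
\]

Suppose that $\sigma=0$ and let $w=v\times v'$. By Lemma \ref{cross},
\[
A=0,\qquad |B|=Qe\,|XZ'-X'Z|\le Q^{1/2},\qquad 0<|B\zeta+C|=|D|/Q\le Q^{-3/4}.
\]
The last relation forces $B\ne0$, and this contradicts (\ref{generic}).

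Thus $s:=|\sigma|^{1/2}>0$. By Minkowski's theorem in the plane, some non-zero integer combination $v''$ of $v$ and $v'$ has $|X''|\le3/(cs)$ and $|Y''|\le s$. Then $|Z''|\le4s/c\le1$. If $Z''=0$ then $Y''=0$, and hence $X''=0$ because $\sigma\ne0$. This is impossible. So (\ref{avoid}) gives $|X''|\ge c/s$, whence $|Z''|\ge cs-|\tau|s\ge cs/2$. Therefore $|Y''/Z''|\le2/c$ and $|X''Z''|\le12/c^2$, which proves (\ref{want}).
\end{proof}

By an \emph{$R$-adic interval of level $n$} we mean an interval $[kR^{-n},(k+1)R^{-n}]$ with $k\in\Z$. Its \emph{children} are the $R$ intervals of level $n+1$ which it contains.

\begin{prop}\label{measure}
Let $R:=\lceil10^5c^{-9}\rceil$ and $\theta:=1/(4R\log R)$. Then the Lebesgue measure satisfies $\Leb(E_\xi(Q,c)\cap[0,1])\ll Q^{-\theta}$ for every $\xi\in\R$.
\end{prop}
\begin{proof}
The points of $[0,1]$ which violate (\ref{generic}) have measure at most $2Q^{-1/4}$. Let $E'$ be the set of remaining points of $E_\xi(Q,c)$. Take an $R$-adic interval $I$ for which $\ell:=|I|/(4K)$ lies in $[Q^{-3/2},Q^{-5/4}]$. If the middle third of $I$ meets $E'$, Lemma \ref{porous} gives an open subinterval of $I$ of length $c|I|/(2K^2)>2|I|/R$ which misses $E'$. If not, the middle third itself misses $E'$. In both cases some child of $I$ misses $E'$. This applies at no fewer than $\log Q/(4\log R)-1$ levels, and at each of them the measure is reduced by a factor $1-1/R$. Hence $\Leb(E'\cap[0,1])\ll Q^{-\theta}$.
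\end{proof}

We now deduce the upper bounds. If $(\xi,\zeta)\in E(Q,4c)$ then $\|q\xi\|,\|q\zeta\|\ge8c/Q$ for $1\le q\le Q$. So moving each coordinate by at most $c/Q^2$ leaves the point in $E(Q,c)$. By Proposition \ref{measure}, $E_\xi(Q,4c)\cap[0,1]$ may thus be covered by $O_c(Q^{2-\theta})$ intervals of length $c/Q^2$. By Fubini's theorem, $E(Q,4c)\cap[0,1]^2$ may be covered by $O_c(Q^{4-\theta})$ squares of that side.

A point of $\U(16c)$ lies in $E(Q,8c)$ for infinitely many $Q$, and hence in $E(2^j,4c)$ for infinitely many $j$. All these sets are periodic, so summing over $j$ gives
\[
\dimH\U_\xi(16c)\le1-\theta/2,\qquad\dimH\U(16c)\le2-\theta/2.
\]
Since $\theta/2\ge(16c)^{10}$ for small $c$, the upper bounds in Theorem \ref{main} follow.

\section{Proof of the lower bound in Theorem \ref{main}, and of Theorems \ref{fibres} and \ref{plane}}\label{lower}

The following condition plays the part of the positive upper cylinder density condition of \cite{R}. It asks that the complement of the target be covered by obstacles, each of which is far from others of its own kind so long as we stay outside the wider ones. We write $\Ball(z,r)$ for the closed ball of radius $r$ about $z$.

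\begin{defn}[Fillable targets]\label{fill}
Let $\Omega\subseteq\R^n$. An obstacle system in $\Omega$ is a finite collection of classes. A class $\kappa$ consists of a width $r_\kappa>0$, a spacing $L_\kappa\ge1$, and a family of subsets of $\Omega$ called obstacles. Each obstacle lies in the closed $r_\kappa$-neighbourhood of a specified affine hyperplane, its axis. A point of $\Omega$ is $\kappa$-clear if it lies in no obstacle from a class of width greater than $r_\kappa$. The system is $(M,\rho)$-sparse if the following conditions hold.
\begin{itemize}
\item[(1)] If $z$ is $\kappa$-clear, all obstacles of class $\kappa$ which meet $\Ball(z,L_\kappa r_\kappa)$ have the same axis.
\item[(2)] For any $s,t>0$, at most $100$ classes have $L_\kappa\in[s,2s)$ and $r_\kappa\in[t,2t)$.
\item[(3)] Every class has $L_\kappa\ge M$ and $L_\kappa r_\kappa<\rho$.
\end{itemize}
A sequence of sets $(E_j)$ is $M$-fillable in $\Omega$ if there are numbers $\rho_j\to0$ such that, for all large $j$, the set $\Omega\setminus E_j$ is covered by the obstacles of an $(M,\rho_j)$-sparse system.
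\end{defn}

\begin{prop}\label{technical}
{\rm(a)} Let $R$ be a sufficiently large integer, and let $(E_j)$ be $R^3$-fillable in $\R$. Then
\[
\dimH\big(\limsup_jE_j\big)\ge\frac{\log\lfloor R-4\sqrt R\rfloor}{\log R}.
\]
{\rm(b)} Let $S,\Omega\subseteq\R^n$. Suppose that for every $M$ there is a sequence $(E_j)$ which is $M$-fillable in $\Omega$ and satisfies $\Omega\cap\limsup_jE_j\subseteq S$. Then $S\cup(\R^n\setminus\Omega)$ is winning.
\end{prop}

Theorems \ref{fibres} and \ref{plane} follow from part (b) and Lemmas \ref{fibre lemma} and \ref{plane lemma} below, on letting $c\to0$. Part (a) with $R=\lfloor c^{-1/36}\rfloor$, together with Lemma \ref{fibre lemma}, gives
\[
\dimH\U_\xi(c)\ge1-O(c^{1/72})\ge1-c^{1/80}
\]
for small $c$ and every irrational $\xi$. By Marstrand's slicing theorem \cite[Chapter 7]{Fa}, a planar set whose fibres above all irrationals have dimension at least $s$ has dimension at least $1+s$. This completes the proof of Theorem \ref{main}.

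In both lemmas each class is given a \emph{depth} $h\ge1$, and its spacing is
\[
L:=(h/c)^{1/12}\ge c^{-1/12}.
\]
We take $c$ so small that the powers of $L$ which appear exceed all the absolute constants. The obstacles that we need to avoid come from rational points. We add further obstacles, coming from rational lines, so that each kind keeps the other kind apart.

\begin{lemma}\label{fibre lemma}
Let $c$ be less than a suitable absolute constant. For every irrational $\xi$ there are integers $Q_j\to\infty$ such that $(E_\xi(Q_j,c))$ is $c^{-1/12}$-fillable in $\R$.
\end{lemma}
\begin{proof}
Let $a_i/b_i$ be the convergents of $\xi$ and put $\epsilon_i:=|b_i\xi-a_i|$. Recall that $\epsilon_i$ decreases, that $\epsilon_i>2\epsilon_{i+2}$, and that $\|q\xi\|\ge\epsilon_i>1/(2b_{i+1})$ for $1\le q<b_{i+1}$. We take $Q=b_{i+1}-1$ with $i$ large, so that
\begin{equation}\label{scale}
\|q\xi\|\ge1/(4Q)\quad\text{for }1\le q\le Q.
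\end{equation}

For each $v$ with $1\le q\le Q$ and $|x|\le1$ let
\[
\Delta(v):=\{\zeta:|xy|<c/Q\}.
\]
This is an interval with centre $p_2/q$ and radius $c/(Qq|x|)$, and these intervals cover the complement of $E_\xi(Q,c)$. Write $(p_1,q)=m(a,b)$ with $m\ge1$ and $a,b$ coprime, and put $\epsilon:=|b\xi-a|$, so that $|x|=m\epsilon$. There are three types of class. The axis of each obstacle is its centre, and empty classes are discarded.

\emph{Type I.} Given $q_0\in\{Q,Q/2,Q/4,\ldots\}$ and $e_0\in\{1,1/2,1/4,\ldots\}$, we take the intervals $\Delta(v)$ with $\epsilon\ge1/(2q)$, $q_0/2<q\le q_0$ and $e_0/2<|x|\le e_0$. We set
\[
h:=Q/q_0,\qquad r:=4c/(Qq_0e_0).
\]

\emph{Type II.} If $\epsilon<1/(2q)$ then $a/b$ is a convergent, by Legendre's theorem. We group these intervals $\Delta(v)$ according to $a/b$ and $m_0:=\langle m\rangle$, and set
\[
h:=4Q\epsilon,\qquad r:=16c/(hm_0^2b).
\]
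Here $h\ge1$ by (\ref{scale}).

\emph{Type III.} Given $A_0,B_0\in\{1,2,4,\ldots\}$ with $2A_0B_0\le Q$, we set
\[
h:=Q/(A_0B_0),\qquad r:=2ch^{1/4}/(QB_0).
\]
The obstacles are the intervals $\{\zeta:|F|<ch^{1/4}/Q\}$, for those $w$ with $AB\ne0$, $\langle|A|\rangle=A_0$ and $\langle|B|\rangle=B_0$.

There are finitely many classes, and the radius of each obstacle is at most the width $r$ of its class.

We check condition (2). If $L\in[s,2s)$ then $h$ lies in a half-open range of ratio $2^{12}$. This allows at most $12$ values of $h$ for each of types I and III, and at most $24$ convergents for type II. Once this choice is made, the dyadic range of $r$ determines $e_0$, $B_0$ or $m_0$. So there are at most $48$ classes.

For condition (3) we must show that $Lr\to0$ as $Q\to\infty$, uniformly over the classes. For type I we have $q_0e_0\ge q\epsilon\ge1/2$, so $r\le8c/Q$. For type III we have $r\le2cQ^{-3/4}$. In both cases $L\le(Q/c)^{1/12}$. For type II we have $Lr\le16(hb)^{-11/12}$ and $hb\ge\max\{b,4Q\|b\xi\|\}$. The minimum of the last expression over $b\ge1$ tends to infinity with $Q$, because $\xi$ is irrational.

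It remains to check condition (1). Suppose that $\zeta$ is clear for some class, and that two obstacles of that class with distinct centres meet $\Ball(\zeta,Lr)$. Both centres are then within $2Lr$ of $\zeta$. We derive a contradiction for each type.

\emph{Type I.} Let the obstacles be $\Delta(v)$ and $\Delta(v')$. At $(\xi,\zeta)$ we have $|x|,|x'|\le e_0$ and $|y|,|y'|\le8cL/(Qe_0)$. Let $w=v\times v'$. As the centres are distinct, $A\ne0$. By Lemma \ref{cross},
\[
|A|\le\frac{16cLq_0}{Qe_0},\qquad |B|\le2q_0e_0,\qquad |F|\le\frac{16cL}{Q}.
\]
Suppose that $B=0$. Since $w$ is orthogonal to $v$, the pair $(A,C)$ is a non-zero integer multiple of $(b,-a)$. Hence $|F|\ge\epsilon\ge1/(2q_0)=h/(2Q)$. This gives $L^{12}=h/c\le32L$, which is false. So $B\ne0$, and
\[
h':=\frac{Q}{\langle|A|\rangle\langle|B|\rangle}\gg\frac{h^2}{cL}\ge L^{11}.
\]
In particular $h'\ge2$, so $w$ defines an obstacle of type III and depth $h'$. It contains $\zeta$, because $16L<(h')^{1/4}$. The width of its class is
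\[
\frac{2c(h')^{1/4}}{Q\langle|B|\rangle}\gg\frac{cL^{11/4}}{Qq_0e_0}\gg L^{11/4}r,
\]
which exceeds $r$. Thus $\zeta$ is not clear.

\emph{Type II.} The centres have the form $p_2/(mb)$ and $p_2'/(m'b)$ with $m,m'\le m_0$. So they differ by at least $1/(m_0^2b)=L^{12}r/16>4Lr$, which is impossible.

\emph{Type III.} The two vectors $w,w'$ are linearly independent, since proportional vectors give the same centre. At $(\xi,\zeta)$ we have $|F|,|F'|\le2LrB_0=4cLh^{1/4}/Q$. Lemma \ref{two lines} gives a vector $v$ such that $\Delta(v)$ is an obstacle containing $\zeta$. The width of its class is at least its radius. By (\ref{xy}) and $q\le2Q/h$, this radius is
\[
\frac{c}{Qq|x|}\gg\frac{h^{3/4}}{QLB_0}=\frac{h^{1/2}}{2cL}\,r\ge\frac{L^5}{2}\,r.
\]
Again $\zeta$ is not clear.
\end{proof}

\begin{lemma}\label{plane lemma}
Let $c$ be less than a suitable absolute constant. Then the sequence $(E(Q,c))_{Q\in\N}$ is $c^{-1/12}$-fillable in $\R^2$.
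\end{lemma}
\begin{proof}
We use rectangles about rational points and strips about rational lines.

\emph{Rectangles.} Take $q_0\in\{Q,Q/2,\ldots\}$ with $q_0\ge1$, and $e_0\in\{1,1/2,\ldots\}$ with $e_0\ge\sqrt{c/Q}$. The corresponding horizontal class has
\[
h:=Q/q_0,\qquad r:=4c/(Qq_0e_0).
\]
Its obstacles are the sets $\{|x|\le e_0,\ |y|\le2c/(Qe_0)\}$ with $q_0/2<q\le q_0$, and their axes are the lines $\zeta=p_2/q$. Vertical classes are defined by exchanging the two coordinates.

Suppose that at some point a vector $v$ has $1\le q\le Q$, $\max\{|x|,|y|\}\le1$ and $|xy|<c/Q$. Then the point lies in a rectangle belonging to $v$ with
\begin{equation}\label{cover}
e_0\le2\max\{|x|,|y|,\sqrt{c/Q}\}.
\end{equation}
Indeed, assume that $|y|\le|x|$ and take the least permitted $e_0\ge|x|$. Either $e_0<2|x|$, or else $e_0<2\sqrt{c/Q}$ and we use $|y|<\sqrt{c/Q}$. In both cases $|y|\le2c/(Qe_0)$. In particular the rectangles cover the complement of $E(Q,c)$.

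\emph{Strips.} Given $A_0,B_0\in\{1,2,4,\ldots\}$ with $2A_0B_0\le Q$, put $H:=\max\{A_0,B_0\}$ and
\[
h:=Q/(A_0B_0),\qquad r:=2ch^{1/4}/(QH).
\]
The obstacles are the sets $\{|F|<ch^{1/4}/Q\}$, for those $w$ with $(A,B)\ne(0,0)$, $\langle|A|\rangle=A_0$ and $\langle|B|\rangle=B_0$. Their axes are the lines $F=0$. Note that $A$ or $B$ may now vanish.

For given $h$ and a given dyadic range of $r$ there are at most two classes of rectangles and two of strips, so condition (2) holds. Condition (3) holds with $\rho\to0$, since $L\le(Q/c)^{1/12}$ and $r\le4\sqrt{c/Q}$ for every class. For condition (1), let $z=(\xi,\zeta)$ be clear for some class, and suppose that two of its obstacles with distinct axes meet $\Ball(z,Lr)$.

Consider first a horizontal class; vertical classes are symmetric. As $c/(Qe_0)\le e_0$, at $z$ we have $|x|,|x'|\le5Le_0$ and $|y|,|y'|\le6cL/(Qe_0)$. Let $w=v\times v'$. Then $A\ne0$, and Lemma \ref{cross} gives
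\[
1\le|A|\ll\frac{cLq_0}{Qe_0}\le Lq_0e_0,\qquad |B|\ll Lq_0e_0,\qquad |F|\ll\frac{cL^2}{Q}.
\]
The first chain shows that $Lq_0e_0\gg1$, so $\langle|B|\rangle\ll Lq_0e_0$ even when $B=0$. Hence
\[
h':=\frac{Q}{\langle|A|\rangle\langle|B|\rangle}\gg\frac{h^2}{cL^2}\ge L^{10}.
\]
Thus $w$ defines a strip of depth $h'$, and this strip contains $z$ because $(h')^{1/4}\gg L^{5/2}$. Its width is $\gg cL^{5/2}/(QLq_0e_0)\gg L^{3/2}r$. So $z$ is not clear.

Now consider a class of strips. The vectors $w,w'$ are linearly independent, and at $z$ we have $|F|,|F'|\le ch^{1/4}/Q+\sqrt2HLr\le4cLh^{1/4}/Q$. By Lemma \ref{two lines}, $z$ lies in a rectangle with $q_0\le4Q/h$ which satisfies (\ref{cover}). The width $r'$ of its class obeys
\[
r'/r\ge h^{3/4}H/(2Qe_0).
\]
By (\ref{xy}) and (\ref{cover}), either $e_0\ll cLh^{1/4}H/Q$ or $e_0\le2\sqrt{c/Q}$. In the first case $r'/r\gg h^{1/2}/(cL)\ge L^5$. In the second we use $H\ge\sqrt{Q/h}$ to obtain $r'/r\gg h^{1/4}c^{-1/2}\ge L^3$. Once more $z$ is not clear.
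\end{proof}

The proof of Proposition \ref{technical} runs as follows. We descend through the tree of $R$-adic intervals. A class is inspected when the current interval has length about $L_\kappa r_\kappa$. At that moment only one axis from the class is in view, and its obstacles are still far shorter than the interval. We record them, and use a potential to steer away from them during the following steps, at the cost of $4\sqrt R$ children per step. After finitely many steps the surviving intervals fill part of the target, evenly at every scale. We then move on to a much later target and repeat the construction inside each survivor.

\begin{proof}[Proof of Proposition \ref{technical}]
We make two observations about an $(M,\rho)$-sparse system. First, splitting the spacings into dyadic ranges and using (2) and (3), we find that for $t,\eta>0$ and $T\ge1$,
\begin{equation}\label{sum}
\sum_{\kappa:\ t\le L_\kappa r_\kappa<Tt}L_\kappa^{-\eta}\le\frac{100(2+\log_2T)}{1-2^{-\eta}}\,M^{-\eta}.
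\end{equation}
Secondly, let $I$ be a set of diameter at most $L_\kappa r_\kappa$. If $I$ contains a $\kappa$-clear point and meets an obstacle of class $\kappa$, then by (1) all the obstacles of that class which meet $I$ share an axis. We let $D(I,\kappa)$ be the closed $r_\kappa$-neighbourhood of this axis. Otherwise we let $D(I,\kappa):=\emptyset$. If a point $z$ lies in some obstacle, and $\kappa$ is a class of greatest width with an obstacle containing $z$, then $z$ is $\kappa$-clear. Consequently
\begin{equation}\label{caught}
z\in D(I,\kappa)\quad\text{whenever }z\in I\text{ and }\diam I\le L_\kappa r_\kappa.
\end{equation}

\emph{Part} (a). Let $J$ be an $R$-adic interval. Choose $j$, as large as we please, with $\rho_j\le|J|$, and consider the system belonging to $E_j$. Call a class \emph{due at level $n$} if $R^{-n}\le L_\kappa r_\kappa<R^{-n+1}$. Every class is due at exactly one level, which is greater than that of $J$. To each $R$-adic interval $I\subseteq J$ we attach the intervals $D(I,\kappa)$ for the classes $\kappa$ due at its level. Define
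\[
\Phi(I):=\sum_D\left(|D|/|I|\right)^{1/2},
\]
where $D$ runs over the intervals which are attached to $I$ or to one of its ancestors in $J$, and which meet $I$. Call $I$ \emph{good} if $\Phi(I)<R^{-1/2}$. Since $\Phi(J)=0$, the interval $J$ is good.

We claim that a good interval $I$ has at most $4\sqrt R$ children which are not good. Let $I'$ be a child. An interval $D(I',\kappa)$ attached to $I'$ has length at most $2R|I'|/L_\kappa$. By (\ref{sum}) with $M=R^3$, these intervals contribute $O(R^{-1}\log R)\le\frac12R^{-1/2}$ to $\Phi(I')$. Every other term in $\Phi(I')$ comes from a term in $\Phi(I)$, multiplied by $R^{1/2}$. As $I$ is good, each $D$ counted in $\Phi(I)$ is shorter than $|I|/R$, and so meets at most two children. Summed over all the children, the inherited terms are therefore at most $2R^{1/2}\Phi(I)<2$. A child which is not good inherits at least $\frac12R^{-1/2}$, and the claim follows.

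Put $R':=\lfloor R-4\sqrt R\rfloor$. Starting from $J$, select $R'$ good children of each selected interval. Stop at a level $N$, greater than that of $J$, for which $R^{-N}\le r_\kappa$ for every class. Let $I$ be a selected interval of level $N$. It meets no interval $D$ attached to itself or to an ancestor, since such a $D$ would contribute more than $1$ to $\Phi(I)$. Every class is due at a level at most $N$, so (\ref{caught}) shows that $I$ meets no obstacle. Hence $I\subseteq E_j$.

Begin with $J=[0,1]$, and repeat the construction inside each selected interval of level $N$, using a larger value of $j$. Continuing in this way we obtain an infinite tree in which every interval has exactly $R'$ selected children. Its limit set lies in $\limsup_jE_j$. Share unit mass equally among the selected intervals of each level, and let $\mu$ be the resulting measure. An interval of length at most $R^{-n}$ meets at most three intervals of level $n$, so its measure is at most $3(R')^{-n}$. The mass distribution principle \cite[Chapter 4]{Fa} shows that the limit set has dimension at least $\log R'/\log R$.

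\emph{Part} (b). Fix $\beta$ and $\eta$. Let $M$ be large in terms of them, and take the corresponding sequence $(E_j)$. Alice plays in stages. At the start of a stage she chooses $j$, larger than all those used before, with $\rho_j$ at most the diameter of Bob's current ball. For each class $\kappa$ of the system belonging to $E_j$, she waits for the first ball $\Ball_i$ with $2t_i\le L_\kappa r_\kappa$ and then deletes $D(\Ball_i,\kappa)$. The stage ends when all the classes have been treated.

The classes treated at turn $i$ satisfy $2t_i\le L_\kappa r_\kappa<2t_{i-1}\le2t_i/\beta$. By (\ref{sum}),
\[
\sum r_\kappa^\eta\le(2t_i/\beta)^\eta\sum L_\kappa^{-\eta}\ll_{\beta,\eta}M^{-\eta}t_i^\eta,
\]
so her moves are legal when $M$ is large. Suppose that the balls shrink to a point $z\in\Omega$ which lies in no deleted set. Then every stage ends, and by (\ref{caught}) the point $z$ lies in no obstacle of any stage. So $z\in E_j$ for infinitely many $j$, and $z\in S$.
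\end{proof}

\section{Proof of Theorem \ref{curves}}\label{curve section}

A strip which is tangent to a curve may cover a long arc of it. We avoid such strips by restricting to badly approximable points. For $\delta>0$ let $\Bad(\delta)$ be the set of $(\xi,\zeta)$ such that
\[
|A\xi+B\zeta+C|\ge\delta\max\{|A|,|B|\}^{-2}\quad\text{for all }w\text{ with }(A,B)\ne(0,0).
\]
By Khintchine's transference principle, $\Bad:=\bigcup_{\delta>0}\Bad(\delta)$ is the set of badly approximable pairs. Write $\phi(t):=(t,f(t))$. We need the following special case of the main theorem of \cite{BNY}.

\begin{theorem}[Beresnevich, Nesharim, Yang]\label{BNY theorem}
If $f$ is real analytic and not affine on an open interval $U$, then $\phi^{-1}(\Bad)\cup(\R\setminus U)$ is winning.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $S:=\phi^{-1}(\U)$. The zeros of $f'$ form a countable set. The rest of $U$ is a countable union of open intervals $V$, on each of which $1/K\le|f'|\le K$ for some $K\ge1$. Fix such a $V$, fix $\delta\in\{1,1/2,1/3,\ldots\}$, and put $\Omega:=V\cap\phi^{-1}(\Bad(\delta))$. It suffices to show that $S\cup(\R\setminus\Omega)$ is winning. Indeed, we may then intersect these countably many sets with the set in Theorem \ref{BNY theorem} and with the complement of the zeros of $f'$. The result is a winning subset of $S\cup(\R\setminus U)$.

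Let $c\le\delta/(8K)$ be small and consider the system of Lemma \ref{plane lemma}. Call a class of strips \emph{tangential} if $1/(8K)\le A_0/B_0\le8K$. For such a class $H^2\le8KQ/h$, so at any point of $\Bad(\delta)$,
\[
|F|\ge\delta h/(8KQ)\ge ch^{1/4}/Q.
\]
Thus $\phi(\Omega)$ misses all the tangential obstacles.

Every other obstacle has an axis which is horizontal, or vertical, or satisfies $|A|>4K|B|$ or $|B|>4K|A|$. In each case the signed distance from $\phi(t)$ to the axis has derivative at least $1/(2K)$ in modulus on $V$. So the set of $t\in V$ for which $\phi(t)$ is within $r$ of the axis has diameter at most $4Kr$.

We form a system in $\Omega$ by discarding the tangential classes and pulling back the remaining obstacles by $\phi$. A class of width $r$ and spacing $L$ is given width $4Kr$ and spacing $L/(8K^2)$. As the new axis of a non-empty obstacle we take a point of the set described above, chosen to depend only on the class and the old axis. If $t\in\Omega$ is clear for a class of the new system, then $\phi(t)$ is clear for the corresponding old class, because it lies in no tangential obstacle. Since $\phi$ is $2K$-Lipschitz on $V$, condition (1) passes to the new system. Conditions (2) and (3) pass to it as well, with $M=c^{-1/12}/(8K^2)$.

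Hence the sets $\phi^{-1}(E(Q,c))$ are $M$-fillable in $\Omega$. As $M\to\infty$ when $c\to0$, Proposition \ref{technical}(b) completes the proof.
\end{proof}

\section{Remarks}\label{remarks}

The points produced in the proofs of Theorems \ref{plane} and \ref{curves} avoid the strips as well as the rectangles. For infinitely many $Q$ they therefore also satisfy
\[
\|A\xi+B\zeta\|\ge c/Q\quad\text{whenever }(A,B)\ne(0,0)\text{ and }\max\{1,|A|\}\max\{1,|B|\}\le Q/8.
\]
So both theorems hold for the dual form of the uniform Littlewood conjecture too.

We have not determined $\dimH\U(c)$ for fixed $c$, and the exponents in Theorem \ref{main} have not been optimised. Each dyadic range of $\|q\xi\|$ typically removes a proportion of order $c$ from the fibre, which suggests that the codimension is comparable with $c$. We do not prove this.

Finally, condition (2) of Definition \ref{fill} depends on there being only two numbers and a single value of $Q$ at a time. For Littlewood's original conjecture, or for the uniform problem with three or more numbers, the analogous systems have unboundedly many classes of a given width and spacing. Our argument gives no information in those cases.

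\end{document}
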